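\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gain}{\mathrm{gain}}

\begin{document}

\title{Online Packet Scheduling in CIOQ Switches:\\ The Optimal Deterministic Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online throughput maximization in combined input and output queued (CIOQ) switches. Packets of equal value arrive at finite input queues, cross the switch along matchings, and wait in finite output queues until they are transmitted. Kesselman and Ros\'en (SPAA '03) showed that a greedy policy is $3$-competitive for every speedup and all buffer sizes. To our knowledge this bound has not been improved, and the best lower bound for deterministic algorithms has been $2$.

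We close the gap. Our first result is a deterministic water-filling algorithm with competitive ratio $2+\frac{1}{e-1}\approx 2.582$. The guarantee holds for any number of ports, any speedup and arbitrary queue capacities. In particular, it needs no assumption that the buffers are large.

Our second result is a matching lower bound. For every smaller constant there is a switch on which no deterministic algorithm achieves that ratio, even if it may discard packets that it has already accepted.
\end{abstract}

\section{Introduction}

In this paper, we determine how much throughput a CIOQ switch must lose by not knowing its future traffic. The switch has $N$ inputs and $N$ outputs. Each input keeps one queue for every output, and each output keeps a single queue. In one time step, new packets arrive at the inputs, the switch moves packets to the outputs along $S$ successive matchings, and each output transmits at most one packet. The integer $S$ is called the {\em speedup}. All queues are finite, and a packet that does not fit is lost. The goal is to transmit as many packets as possible.

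\paragraph{Buffer management.}
The CIOQ switch is one of the standard models in the competitive analysis of packet buffers; see the survey~\cite{Goldwasser}. It couples two decisions. The scheduler must choose which input queues to relieve, and the same choice determines which output queues fill up. If only one output receives traffic and $S=1$, the second issue disappears and we obtain the multi-queue switch of Azar and Richter~\cite{AR05}.

\paragraph{The greedy algorithm.}
Kesselman and Ros\'en~\cite{KR06} considered the policy that always uses a maximum matching between nonempty input queues and outputs that have room. It is $2$-competitive for $S=1$ and $3$-competitive for every $S$. Al-Bawani, Englert and Westermann~\cite{AEW18} obtained the same ratio of $3$ with maximal matchings. The best lower bound that we know of is $2-1/N$, inherited from the multi-queue switch~\cite{AR05}. This leaves two questions: can the ratio $3$ be beaten, and can the ratio $2$ be reached for every speedup? We answer the first positively and the second negatively.

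\subsection{Our results and techniques}

Throughout the paper, $\kappa=\frac{1}{e-1}$. We prove the following.
\begin{itemize}
\item There is a deterministic algorithm with $\OPT\le(2+\kappa)\ALG$ on every CIOQ switch and every input (Theorem~\ref{thm:upper}). It never discards an accepted packet, and it chooses the transfers of a step by solving one minimum-cost flow problem.
\item For every $\rho<2+\kappa$ there is a CIOQ switch on which no deterministic algorithm is $\rho$-competitive (Theorem~\ref{thm:lower}).
\end{itemize}
Thus $2+\kappa=\frac{2e-1}{e-1}$ is the best deterministic ratio that holds for all switches. Particular switches, such as those with $S=1$, admit better ratios. Our hard instances have input queues of capacity one, large output queues and a large speedup.

\paragraph{Main ingredients.}
We attach a water level to each future transmission time, or {\em slot}, of an output. An output with capacity $B$ sees a sliding window of $B$ slots, and the inputs direct their packets to the lowest levels they can reach. In the analysis, each packet that we transfer is charged $1$ on behalf of its input queue. A further $1+\kappa$ is divided between its input port and its output port, in proportions that depend on the final water level.

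The main difficulty is that packets are indivisible. Rounding up a fractional solution takes part of a packet early, possibly at a low level where the output receives a small share of the charge. An adversary who makes the level oscillate can cause this loss over and over. We therefore let an output fall behind its fractional target at low levels, by an amount proportional to $\sqrt B$ times the distance to the highest level seen so far. The remaining loss is covered by a gain from batching: the packets of one step all pay at the final level of that step, although they raise slots that start below it. A potential function shows that the gain covers the loss for every $B$.

\paragraph{Remark.}
Integrality does have a cost in online $b$-matching, where the optimal deterministic ratio is worse than $\frac{e}{e-1}$ for every finite $b$~\cite{KP00}. A switch is different because information arrives only between steps, and every step drains a packet from each nonempty output queue.

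\subsection{Previous work}

\paragraph{CIOQ and crossbar switches.}
The closest results are the upper bounds of~\cite{KR06,AEW18} described above. Packets with different values are treated in~\cite{KR06,AR06,AEW18}. For buffered crossbar switches, which have an additional queue at each crosspoint, the ratio $3$ for packets of equal value is proved in~\cite{AEW18}.

\paragraph{Multi-queue switches.}
Azar and Richter~\cite{AR05} showed that every work-conserving policy is $2$-competitive. Our treatment of the input queues uses two standard devices from this setting. In the upper bound we track the excess of the optimum's queue length over ours, and in the lower bound we keep sending packets to queues that the algorithm has not served. Azar and Litichevskey~\cite{AL06} reduced the fractional problem to online matching and obtained a deterministic ratio tending to $\frac{e}{e-1}$ for large buffers. Bienkowski~\cite{Bienkowski} proved a matching lower bound.

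\paragraph{Online matching and water-filling.}
The shrinking set of outputs in our lower bound follows the triangular instance of Karp, Vazirani and Vazirani~\cite{KVV90}. Water-filling and its exponential prices come from~\cite{KP00,MSVV07,BJN07}. We pay for the slots out of a budget of $\kappa$ plus the final price, with charges that telescope as the level rises. Wang and Wong~\cite{WW13} use this form of budget and charging for online bipartite vertex cover. Feng and Niazadeh~\cite{FN22} showed that batched arrivals improve the ratio of fractional matching. We use a gain of the same kind to pay for integrality.

\section{Preliminaries}

Input $i$ has a queue $Q_{ij}$ for each output $j$, and output $j$ has a queue $Q_j$. Their capacities are positive integers $B_{ij}$ and $B_j$. All queues start empty, and the input sequence is finite. Each step has three phases.
\begin{enumerate}
\item {\em Arrival.} Any number of packets arrive, each at a specified queue $Q_{ij}$. They are accepted or rejected subject to the capacities.
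\item {\em Scheduling.} In each of $S$ cycles, the algorithm chooses a matching between inputs and outputs. For every matched pair $(i,j)$ it transfers one packet from $Q_{ij}$ to $Q_j$. The queue $Q_j$ may never hold more than $B_j$ packets.
\item {\em Transmission.} Each output may transmit one packet from its queue.
\end{enumerate}
By K\"onig's theorem, a bipartite multigraph of maximum degree at most $S$ splits into $S$ matchings. We may therefore describe a scheduling phase by a nonnegative integer matrix $(x_{ij})$ whose row and column sums are at most $S$.

{\bf Competitive analysis.}
Let $\ALG$ and $\OPT$ be the numbers of packets transmitted by an online algorithm and by an optimal offline schedule. The algorithm is {\em $\rho$-competitive} on a switch if $\OPT\le\rho\cdot\ALG+a$ for all inputs, where $a$ depends only on the switch. Our upper bound has $a=0$. Our lower bound allows any $a$, and it allows the algorithm to discard stored packets at any time.

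We may assume that the optimal schedule accepts only packets that it eventually transmits. We may also assume that each of its outputs transmits whenever it can, in first-in first-out order. Neither change increases a queue length. A packet that this schedule transfers to $Q_j$ in step $t$ is then transmitted in one of the steps $t,\dots,t+B_j-1$.

We write $s^+=\max\{s,0\}$.

\subsection{Water-filling in a single step}

Suppose that $Q_{ij}$ holds $a_{ij}$ packets. Suppose also that output $j$ makes $n_j\le S$ {\em offers}, each for one packet, with thresholds $0\le\theta_{j1}\le\dots\le\theta_{jn_j}\le1$. The next lemma chooses the transfers and assigns a level to every port.

\begin{lemma}\label{lem:flow}
There are integers $0\le x_{ij}\le a_{ij}$ with $\sum_jx_{ij}\le S$ and $z_j:=\sum_ix_{ij}\le n_j$, and levels $\lambda_i,\ell_j\in[0,1]$, such that:
\begin{enumerate}
\item[(a)] if $\lambda_i<1$, then $\sum_jx_{ij}=S$;
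\item[(b)] if $x_{ij}>0$, then $\ell_j\le\lambda_i$, and if $x_{ij}<a_{ij}$, then $\ell_j\ge\lambda_i$;
\item[(c)] $\theta_{jk}\le\ell_j$ for $k\le z_j$, and $\theta_{jk}\ge\ell_j$ for $z_j<k\le n_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Maximize $\sum_{j,k}(1-\theta_{jk})s_{jk}$ subject to
\[
\sum_jx_{ij}\le S,\qquad \sum_ks_{jk}=\sum_ix_{ij},\qquad 0\le x_{ij}\le a_{ij},\qquad 0\le s_{jk}\le1.
\]
This is a minimum-cost flow problem with integer capacities, so it has an integral optimum. Let $\alpha_i\ge0$ and $v_j\in\mathbb R$ be optimal multipliers for the first two families of constraints. By complementary slackness, $\alpha_i>0$ implies $\sum_jx_{ij}=S$, and
\begin{align*}
x_{ij}>0&\Rightarrow v_j\ge\alpha_i, & x_{ij}<a_{ij}&\Rightarrow v_j\le\alpha_i,\\
s_{jk}=1&\Rightarrow v_j\le1-\theta_{jk}, & s_{jk}=0&\Rightarrow v_j\ge1-\theta_{jk}.
\end{align*}
Let $\lambda_i$ and $\ell_j$ be the points of $[0,1]$ closest to $1-\alpha_i$ and $1-v_j$. This projection is monotone and fixes the thresholds, so (a) and (b) hold. Moreover, the $z_j$ used offers of output $j$ have thresholds at most $\ell_j$, and the unused ones have thresholds at least $\ell_j$. Since the thresholds are sorted, (c) follows.
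\end{proof}

\section{Online scheduling in CIOQ switches}

\subsection{An optimal algorithm: $SlotFilling$}

It remains to say which offers an output makes. Fix an output, drop the index $j$, and let $B$ be its capacity. If $B=1$, its queue is empty at the start of every step, and it always makes a single offer with threshold $0$. For the rest of this subsection let $B\ge2$, and set
\[
C=\tfrac25\sqrt B.
\]

The output maintains a level $y_\tau\in[0,1]$ for every time $\tau$, which we call the level of {\em slot} $\tau$. It also maintains a {\em record} level $R\in[0,1]$ and a real {\em surplus} $\sigma$. All of these are reset to $0$ whenever a step begins with an empty output queue. A {\em period} consists of such a step and the following steps before the next reset.

In step $t$, define for $u\in[0,1]$
\begin{equation}\label{eqn:demand}
f(u)=1-y_t+\sum_{\tau=t+1}^{t+B-1}(u-y_\tau)^+,
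\qquad
d(u)=f(u)-\sigma-C(R-u)^+.
\end{equation}
Here $f(u)$ is the water needed to fill the current slot and to raise the other slots of the window to level $u$. The surplus is the number of packets received so far in the period minus the water poured. The {\em demand} $d(u)$ is what remains after using the surplus and allowing a lag of $C(R-u)^+$. Note that $f\ge0$ and that $d$ is continuous and nondecreasing.

The output makes $\min\{S,K\}$ offers, where
\begin{equation}\label{eqn:offers}
K=\max\{0,\lceil d(1)\rceil\},\qquad \theta_k=\min\{u\in[0,1]: d(u)\ge k-1\}.
\end{equation}

\begin{algorithm}[h!]
\SetAlgoLined
\caption{$SlotFilling$}
\For{each step $t$}{
Accept every arriving packet that fits in its input queue\;
Reset the state of every output whose queue is empty\;
Compute the offers of all outputs, and obtain $x_{ij},z_j,\ell_j$ from Lemma~\ref{lem:flow}\;
Transfer $x_{ij}$ packets from $Q_{ij}$ to $Q_j$ for all $i,j$\;
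\For{each output with $B\ge2$, with $z$ packets received and level $\ell$}{
\eIf{$d(0)>z$}{
Call the step {\em idle} for this output and leave its state unchanged\;
}{
Let $u$ be the largest number in $[0,\ell]$ with $d(u)\le z$\;
$\sigma\leftarrow\sigma+z-f(u)$ and $R\leftarrow\max\{R,u\}$\;
$y_\tau\leftarrow\max\{y_\tau,u\}$ for $\tau=t,\dots,t+B-1$\;
}
}
Transmit one packet from every nonempty output queue\;
}
\end{algorithm}

The functions $f$ and $d$ always refer to the state before the update, and primes denote values after it. We call $c=\sigma+CR$ the {\em credit} of the output. In a step that is not idle, $(R-u)^+=R'-u$, and hence
\begin{equation}\label{eqn:credit}
c'-Cu=\sigma'+C(R'-u)=z-d(u)\ge0.
\end{equation}
In particular, the credit is always nonnegative.

\begin{lemma}\label{lem:basic}
In an idle step, $z=0$ and $\ell=0$. In any other step:
\begin{enumerate}
\item[(a)] $u=\ell$ or $z=S$;
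\item[(b)] if $z\ge1$ or $u>R$, then $c'-Cu\le1$, and otherwise $c'\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that $d(\ell)\le z$ whenever $z<S$ and $\ell>0$. If $z=K$, then $d(\ell)\le d(1)\le z$. Otherwise offer $z+1$ exists, and $\theta_{z+1}\ge\ell>0$ by Lemma~\ref{lem:flow}(c). Continuity then gives $d(\ell)\le d(\theta_{z+1})=z$. This proves the claim. Part (a) follows, the case $\ell=0$ being trivial.

Since $d(0)=1-y_t-c\le1$, an idle step has $z=0<S$. If it had $\ell>0$, the claim would give $d(0)\le d(\ell)\le z$, a contradiction.

For (b), let $z\ge1$. If $u=\ell$, then $u\ge\theta_z$, so $d(u)\ge z-1$. If $u<\ell$, then $d(u)=z$ by continuity. In both cases \eqref{eqn:credit} gives $\sigma'\le c'-Cu\le1$. Steps with $z=0$ do not increase the surplus, so $\sigma\le1$ at all times. Now let $z=0$. If $u>R$, then $c'-Cu=\sigma'\le1$. If $u\le R$, then $c'=c-f(u)\le c$.
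\end{proof}

\begin{lemma}\label{lem:feasible}
No output queue overflows.
\end{lemma}
\begin{proof}
Number the steps of a period from $1$, and consider a step $t$ with $z\ge1$. Let $Z$ be the number of packets received in steps $1,\dots,t-1$. Let $F$ be the sum of the values $f(u)$ used in those steps, so that $\sigma=Z-F$.

Only slots $1,\dots,t+B-1$ contribute to $F+f(1)$. Slot $\tau$ contributes the increases of its level before step $\tau$, and at most the remaining distance to $1$. Hence $F+f(1)\le t+B-1$. Since $1\le z\le K$,
\[
z-1<d(1)=f(1)+F-Z\le t+B-1-Z.
\]
By integrality, $Z+z\le t+B-1$. One packet was transmitted in each of the first $t-1$ steps of the period, so the queue now holds at most $B$ packets.
\end{proof}

\subsection{Analyzing $SlotFilling$}

Define the {\em price} of a level $u$ by
\[
\beta(u)=\kappa(e^u-1).
\]
It increases from $\beta(0)=0$ to $\beta(1)=1$, and $\kappa+\beta(u)=\kappa e^u$. Let $x^*_{ij}(t)$ be the transfers of the optimal schedule in step $t$, and let $z^*_j(t)=\sum_ix^*_{ij}(t)$. Both schedules transmit every packet that they transfer, so $\ALG=\sum_{t,j}z_j(t)$ and $\OPT=\sum_{t,j}z_j^*(t)$.

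We first dispose of the input queues and the input ports.

\begin{lemma}\label{lem:charging}
$\displaystyle \OPT\le\ALG+\sum_{t,j}\Big[\big(1-\beta(\ell_j(t))\big)z_j(t)+\beta(\ell_j(t))\,z_j^*(t)\Big].$
\end{lemma}
\begin{proof}
Let $a_{ij}(t)$ be the length of our queue $Q_{ij}$ after the arrivals of step $t$. We divide the triples $(i,j,t)$ into two classes and bound the sum of $x^*_{ij}(t)$ over each.

\underline{Class 1:} $x_{ij}(t)=a_{ij}(t)$. Fix $(i,j)$, and let $\Phi=(a^*-a)^+$, where $a^*$ and $a$ are the current lengths of $Q_{ij}$ in the optimal schedule and in ours. Arrivals do not increase $\Phi$, because we either accept all of them or end with a full queue. A scheduling phase has $\Delta\Phi\le x_{ij}$. In Class 1 it ends with $\Phi=a^*-x^*_{ij}$ and starts with $\Phi\ge a^*-x_{ij}$, where $a^*$ is taken before the phase. So in this class $x^*_{ij}+\Delta\Phi\le x_{ij}$. Since $\Phi$ starts at $0$ and is nonnegative, summing over all steps and queues shows that Class 1 contributes at most $\ALG$.

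\underline{Class 2:} $x_{ij}(t)<a_{ij}(t)$. Fix $t$. By Lemma~\ref{lem:flow}(b), each pair in this class has $1\le(1-\beta(\lambda_i))+\beta(\ell_j)$. The contribution of step $t$ is therefore at most
\[
S\sum_i(1-\beta(\lambda_i))+\sum_j\beta(\ell_j)z_j^*.
\]
By Lemma~\ref{lem:flow}(a) and (b), the first term equals $\sum_{i,j}(1-\beta(\lambda_i))x_{ij}$ and is at most $\sum_j(1-\beta(\ell_j))z_j$.
\end{proof}

The outputs can now be treated one at a time. The next lemma says that the packets received in a period pay for all of its slots. We prove it in Section~\ref{sec:payment}.

\begin{lemma}\label{lem:payment}
Consider a period of an output with $B\ge2$. Let $z_t$ and $u_t$ be the values of $z$ and $u$ in its non-idle steps, and let $\bar y_\tau$ be the level of slot $\tau$ at the end of the period. Then
\[
\sum_\tau\left(e^{\bar y_\tau}-1\right)\le\sum_te^{u_t}z_t.
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
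For every number of ports, every speedup and all queue capacities, $SlotFilling$ satisfies $\OPT\le\left(2+\frac1{e-1}\right)\ALG$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:charging}, it is enough to show for each output that
\begin{equation}\label{eqn:output}
\sum_t\beta(\ell_t)z_t^*\le\sum_t\big(\kappa+\beta(\ell_t)\big)z_t,
\end{equation}
where the subscript now denotes the step. If $B=1$, then $\ell_t>0$ forces $z_t=1\ge z_t^*$ by Lemma~\ref{lem:flow}(c), and \eqref{eqn:output} holds term by term.

Let $B\ge2$ and fix a period. By Lemma~\ref{lem:basic}, idle steps contribute nothing to either side, so we sum over the other steps of the period. Suppose that the optimal schedule transfers a packet to this output in such a step $t$ and transmits it in step $\tau$. Then $t\le\tau\le t+B-1$, so $\bar y_\tau\ge u_t$. Different packets have different $\tau$. Lemma~\ref{lem:payment} therefore gives
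\[
\sum_t\beta(u_t)z_t^*\le\sum_\tau\beta(\bar y_\tau)\le\kappa\sum_te^{u_t}z_t=\sum_t\big(\kappa+\beta(u_t)\big)z_t.
\]
If $u_t<\ell_t$, then $z_t=S\ge z_t^*$ by Lemma~\ref{lem:basic}(a). Hence
\[
\sum_t\big(\beta(\ell_t)-\beta(u_t)\big)z_t^*\le\sum_t\big(\beta(\ell_t)-\beta(u_t)\big)z_t.
\]
Adding the two inequalities and summing over the periods proves \eqref{eqn:output}.
\end{proof}

\section{Paying for integrality}\label{sec:payment}

In this section we prove Lemma~\ref{lem:payment}. Fix a period and number its steps from $1$. If the first step is idle, then it is the only step and there is nothing to prove. So assume that it is not idle. We use the notation
\[
r=\sqrt B\ge\sqrt2,\qquad b=B-1=r^2-1,\qquad w(y)=e^{y/2}-1,\qquad \omega=w(1)=0.6487\ldots
\]
Recall that $C=0.4r$.

\subsection{The potential function}

Let
\[
g(y)=\frac{w(y)^2}{r},\qquad \Psi(s)=\frac{e^{s/C}-1}{e^{1/C}-1}.
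\]
The potential just before step $t$ is
\[
P_t=\sum_{\tau\ge1}\left(e^{y_\tau}-1\right)+\Psi(c)+\sum_{\tau\ge t}g(y_\tau).
\]
After the last step of the period, we evaluate it before the reset. The first sum is what we have to pay for, and $\Psi(c)$ is the value assigned to the credit. The last sum holds savings, which a slot collects as it rises and releases when it leaves the window.

Let $\gain_t=e^{u}z-(P_{t+1}-P_t)$, where $e^uz$ is read as $0$ in an idle step. We have $P_1=0$, and the last two terms of the potential are nonnegative. It therefore suffices to prove
\begin{equation}\label{eqn:goal}
\sum_t\gain_t\ge0.
\end{equation}

The benefit of paying for the whole rise from $y$ to $u$ at the final rate $e^u$ is
\[
D(u,y)=\int_y^u(e^u-e^v)\,\mathrm dv=e^u(u-y)-(e^u-e^y)\qquad(y\le u).
\]
We set $D(u,y)=0$ for $y>u$. The function $D$ is nonincreasing in $y$. Integrating the inequality $e^u-e^v\ge2e^{v/2}(e^{u/2}-e^{v/2})$ gives
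\begin{equation}\label{eqn:D}
D(u,y)\ge2\big(w(u)-w(y)\big)^2\qquad(y\le u).
\end{equation}

The loss from rounding is bounded as follows.

\begin{lemma}\label{lem:rounding}
In every non-idle step, $e^u(c'-c)-\big(\Psi(c')-\Psi(c)\big)\ge-\dfrac{e^u}{8C}$.
\end{lemma}
\begin{proof}
Let $\chi(s)=s-\Psi(s)$. This function is concave and vanishes at $0$ and $1$. It is therefore nonnegative on $[0,1]$, nonpositive elsewhere, and nonincreasing on $[1,\infty)$. Hoeffding's lemma~\cite{Hoeffding} states that $\ln(1-q+qe^v)\le qv+v^2/8$ for $q\in[0,1]$ and real $v$. Taking $q=\Psi(s)$ and $v=1/C$ shows that $\chi(s)\le\frac1{8C}$ for $s\in[0,1]$, and hence for all $s$.

Put $\xi=c-Cu$ and $\xi'=c'-Cu$. Since $\Psi(Cu+s)=\Psi(Cu)+e^u\Psi(s)$, the left side in the lemma equals $e^u(\chi(\xi')-\chi(\xi))$. By \eqref{eqn:credit}, $\xi'\ge0$. If $\xi'\le1$, then $\chi(\xi')\ge0$ and we are done. Otherwise $1<\xi'\le\xi$ by Lemma~\ref{lem:basic}(b), and so $\chi(\xi')\ge\chi(\xi)$.
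\end{proof}

\begin{lemma}\label{lem:step}
In every non-idle step $t$,
\begin{align*}
\gain_t\ \ge\ & e^u(1-y_t')+g(y_t')+\sum_{\tau=t}^{t+B-1}\big[D(u,y_\tau)-g(y_\tau')+g(y_\tau)\big]\\
&-C\,D(u,R)-C\big(e^{R'}-e^R\big)-\frac{e^u}{8C}.
\end{align*}
\end{lemma}
\begin{proof}
The update rule gives $z=f(u)+(c'-c)-C(R'-R)$. We multiply by $e^u$ and treat the three terms in turn. Since $f(u)=1-y_t'+\sum_{\tau=t}^{t+B-1}(y'_\tau-y_\tau)$,
\[
e^uf(u)-\sum_\tau\big(e^{y'_\tau}-e^{y_\tau}\big)=e^u(1-y_t')+\sum_{\tau=t}^{t+B-1}D(u,y_\tau).
\]
The second term is handled by Lemma~\ref{lem:rounding}. For the third, $e^u(R'-R)=D(u,R)+e^{R'}-e^R$. Finally, the savings change by $\sum_{\tau=t}^{t+B-1}(g(y'_\tau)-g(y_\tau))-g(y'_t)$.
\end{proof}

\subsection{Steps that do not raise the record}

\begin{lemma}\label{lem:ordinary}
If step $t$ is idle or has $u\le R$, then $\gain_t\ge0$.
\end{lemma}
\begin{proof}
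An idle step has $\gain_t=g(y_t)\ge0$. Otherwise we apply Lemma~\ref{lem:step}, in which the two terms involving $R$ vanish. Write $w=w(u)$.

On $[0,1]$ the derivative of $g$ is at most $\omega\sqrt e/r<1$. Hence
\[
e^u(1-y'_t)+g(y'_t)\ge1-y'_t+g(y'_t)\ge g(1)=\omega^2/r.
\]
The newest slot $t+B-1$ starts at level $0$, so by \eqref{eqn:D} it contributes at least $2w^2-w^2/r$ to the sum. Any other slot contributes $0$ if it is not raised. If it is raised, let $\delta=w-w(y_\tau)$. Then $g(u)-g(y_\tau)\le2w\delta/r$, and the slot contributes at least $2\delta^2-2w\delta/r\ge-w^2/(2r^2)$. The whole sum is thus at least
\[
\left(2-\frac1r-\frac{r^2-1}{2r^2}\right)w^2=\left(1+\frac12\Big(1-\frac1r\Big)^2\right)w^2\ge w^2.
\]
We obtain $\gain_t\ge\omega^2/r+w^2-e^u/(8C)$. By the Cauchy--Schwarz inequality,
\[
e^u=(1+w)^2\le\left(\frac{\omega^2}{r}+w^2\right)\left(\frac{r}{\omega^2}+1\right).
\]
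The last factor is at most $2.4r+0.8r=8C$, which completes the proof.
\end{proof}

\subsection{The first step and the steps that raise the record}

We bound the gains of the remaining steps by a telescoping sum. Define
\[
\mu=2(r-0.85),\qquad \varphi(y)=\mu\,w(y)-b\,g(y),\qquad h(y)=\varphi(y)-C(e^y-1).
\]

\begin{lemma}\label{lem:numbers}
For every $r\ge\sqrt2$:
\begin{enumerate}
\item[(a)] $b>C$, and $1-0.85/r+2(b-C)\delta^2\ge\mu\delta$ for all real $\delta$;
\item[(b)] $\varphi$ is nondecreasing on $[0,1]$;
\item[(c)] $1-\frac{\mu^2}{8b}+h(y)\ge0$ for all $y\in[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $b-C=r^2-1-0.4r>0$. The quadratic inequality holds if $\mu^2\le8(b-C)(1-0.85/r)$. After cancelling $r-0.85$, this reads $r(r-0.85)\le2(r^2-1-0.4r)$. That is $r^2+0.05r\ge2$, which is true.

(b) As a function of $w=w(y)\in[0,\omega]$, we have $\varphi=\mu w-bw^2/r$. Its derivative is at least
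\[
2r-1.7-1.3(r-1/r)=0.7r+1.3/r-1.7\ge2\sqrt{0.91}-1.7>0.
\]

(c) Since $0.85r\ge1$, we have $r(r-0.85)\le r^2-1$, and therefore
\[
1-\frac{\mu^2}{8b}=1-\frac{(r-0.85)^2}{2(r^2-1)}\ge1-\frac{r-0.85}{2r}=\frac12+\frac{0.425}{r}.
\]
The function $h=\mu w-bw^2/r-C(w^2+2w)$ is concave in $w$, so it suffices to check $y=0$ and $y=1$. We have $h(0)=0$ and
\[
h(1)=\big(2\omega-\omega^2-0.4(e-1)\big)r-1.7\omega+\omega^2/r\ge0.18r-1.11+0.42/r.
\]
At $y=1$ the expression in (c) is thus at least $0.18r+0.845/r-0.61\ge2\sqrt{0.1521}-0.61=0.17$.
\end{proof}

\begin{lemma}\label{lem:record}
We have $\gain_1\ge1-\frac{\mu^2}{8b}+h(u_1)$. Every later non-idle step with $u>R$ has $\gain_t\ge h(u)-h(R)$.
\end{lemma}
\begin{proof}
In the first step, $z\ge d(u)=f(u)=1+bu$. So $z=1+bu+\xi$ and $c'=Cu+\xi$, where $\xi\in[0,1]$ by \eqref{eqn:credit} and Lemma~\ref{lem:basic}(b). Using $e^{1/C}-1\ge1/C$ and $\Psi(\xi)\le\xi$, we get
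\[
\Psi(c')=\Psi(Cu)+e^u\Psi(\xi)\le C(e^u-1)+e^u\xi.
\]
It follows that
\begin{align*}
\gain_1&=e^uz-B(e^u-1)-\Psi(c')-b\,g(u)\\
&\ge1+b\,D(u,0)-C(e^u-1)-b\,g(u)\\
&\ge1+2b\,w(u)^2-\mu\,w(u)+h(u)\ \ge\ 1-\frac{\mu^2}{8b}+h(u).
\end{align*}

Now consider a later step with $u>R$. No slot is above $R$, so every slot of the window is raised to $u$. In Lemma~\ref{lem:step}, the first two terms and the contribution of the newest slot add up to $e^u(1-u)+D(u,0)=1$. Also $e^u/(8C)\le e/(3.2r)\le0.85/r$. Each of the other $b$ slots has $D(u,y_\tau)\ge D(u,R)$, so we can spread the term $C\,D(u,R)$ evenly over them. This gives
\[
\gain_t\ge\frac1b\sum_{\tau=t}^{t+B-2}\left[1-\frac{0.85}{r}+(b-C)D(u,y_\tau)-b\big(g(u)-g(y_\tau)\big)\right]-C(e^u-e^R).
\]
By \eqref{eqn:D} and Lemma~\ref{lem:numbers}(a) with $\delta=w(u)-w(y_\tau)$, each bracket is at least $\varphi(u)-\varphi(y_\tau)$. By Lemma~\ref{lem:numbers}(b), this is at least $\varphi(u)-\varphi(R)$. Hence $\gain_t\ge h(u)-h(R)$.
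\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:payment}]
After the first step the record is $u_1$. The bounds of Lemma~\ref{lem:record} therefore add up to $1-\frac{\mu^2}{8b}+h(\bar R)$, where $\bar R$ is the final record. This is nonnegative by Lemma~\ref{lem:numbers}(c). All other steps have nonnegative gain by Lemma~\ref{lem:ordinary}. This proves \eqref{eqn:goal}.
\end{proof}

\section{Hardness result}

We now show that the constant in Theorem~\ref{thm:upper} cannot be lowered. The adversary makes the algorithm spread its packets over many outputs. Meanwhile the offline schedule keeps those packets in its input queues, and uses the same input ports to send additional packets to a few outputs that are then abandoned.

\subsection{The adversary}

Fix an integer $n\ge3$ and let
\[
M=n^{n+3},\qquad S=M(n-1)^n,\qquad N=SM.
\]
The switch has $N$ inputs, $N$ outputs and speedup $S$. Every input queue has capacity $1$, and every output queue has capacity $B=nS$. For $0\le k\le n$, the number $M_k=M(1-1/n)^k$ is a multiple of $n^3$ and a divisor of $S$.

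Fix a deterministic algorithm $A$. At the start of a step, the adversary may {\em open} input queues that it has not opened before. An open queue receives one packet in every step. It becomes {\em closed} as soon as $A$ transfers a packet from it, and then receives nothing more. A queue is empty for $A$ at the moment it closes. Hence, of all the packets sent to one queue, $A$ transmits at most one.

\paragraph{The rounds.}
Let $J_0$ be the set of all outputs. Round $k=0,\dots,n-1$ starts with a set $J_k$ of $SM_k$ outputs. The adversary takes a set $I_k$ of $S$ inputs not used before and opens all queues in $I_k\times J_k$. The round lasts $T_k=(1-2/n)M_k$ steps. The adversary then sets $J_{k+1}=J_k\setminus L_k$, where $L_k$ is given by the next lemma.

\begin{lemma}\label{lem:retire}
At the end of round $k$, there are a set $L_k\subseteq J_k$ of size $|J_k|/n$ and a set $E_k\subseteq I_k\times L_k$ of open queues with the following degrees. Every input lies in at most $S$ members of $E_k$, and every output of $L_k$ lies in exactly $m_k=(n-1)S/M_k$ members.
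\end{lemma}
\begin{proof}
An input closes at most $S$ queues per step. So each input of $I_k$ still has at least $|J_k|-ST_k=2|J_k|/n$ open queues.

We add outputs to $L_k$ one at a time. As long as $|L_k|<|J_k|/n$, we have $|E_k|<m_k|J_k|/n=(1-1/n)S^2$. Thus more than $S/n$ inputs of $I_k$ have degree less than $S$. Each of them has more than $|J_k|/n$ open queues to outputs in $J_k\setminus L_k$. By averaging, some output in $J_k\setminus L_k$ has open queues from more than $S/n^2$ of these inputs. Since $M_k\ge n^3$, we have $m_k\le S/n^2$. Add this output to $L_k$, and add $m_k$ of these queues to $E_k$.
\end{proof}

\paragraph{The final stage.}
Split $J_n$ into $M_n$ groups of $S$ outputs. The groups are handled one after another, for $n$ steps each. At the start of each of these steps, the adversary inspects every output of the current group. If fewer than $2S$ queues to that output are open, it opens new ones until exactly $2S$ are open. There are enough inputs for this, since at most $nS+2nS\le N$ queues are ever opened for one output.

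After the last group there is one more step, in which each open queue receives a last packet. The total number of steps is at most $2nM+1\le S$.

\subsection{Lower bound on the competitive ratio}

Let $q=(1-1/n)^n$. The number of queues opened during the rounds is
\[
V=\sum_{k=0}^{n-1}S|J_k|=n(1-q)SN.
\]

\begin{lemma}\label{lem:alg}
Algorithm $A$ transmits at most $V+3SN$ packets of this sequence.
\end{lemma}
\begin{proof}
If no queue to an output is opened in the final stage, then that output transmits at most one packet for each queue opened to it during the rounds.

Any other output lies in $J_n$, so exactly $nS$ queues to it were opened during the rounds. Consider the last moment at which a queue to it is opened. The output has transmitted at most $S$ packets so far, since at most $S$ steps have passed. It stores at most $nS$ packets. Exactly $2S$ queues to it are open, and each will supply at most one more packet. Its total is at most $nS+3S$. Summing over the outputs proves the lemma.
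\end{proof}

\begin{lemma}\label{lem:opt}
Some offline schedule transmits at least $V+(n-3)SN$ packets of this sequence.
\end{lemma}
\begin{proof}
The schedule accepts a packet whenever it has room. In every step of round $k$, it transfers one packet from each queue of $E_k$. These queues are open throughout the round, so the packets are available. The degree bounds of Lemma~\ref{lem:retire} respect the speedup. Each output of $L_k$ receives $m_kT_k=(n-1)(1-2/n)S$ packets, which is between $(n-3)S$ and $B$.

In a step of the final stage, $A$ closes at most $S$ queues to any output. For each output of the current group, the schedule picks $S$ open queues that $A$ does not close in this step, and transfers one packet from each. No input is used more than $S$ times, because the group has $S$ outputs. Each output of $J_n$ receives $nS=B$ packets.

So far each output has received at least $(n-3)S$ packets and at most $B$, so no output queue overflows. Every transfer was made from a queue that receives another packet in the next step. After the last arrival, every queue that was ever opened therefore holds a packet. The schedule now transfers and transmits these packets, of which there are at least $V$.
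\end{proof}

\begin{theorem}\label{thm:lower}
For every $\rho<2+\frac1{e-1}$ there is a CIOQ switch on which no deterministic online algorithm is $\rho$-competitive.
\end{theorem}
\begin{proof}
The ratio between the bounds of Lemmas~\ref{lem:opt} and~\ref{lem:alg} is
\[
\frac{n(2-q)-3}{n(1-q)+3}\ \longrightarrow\ \frac{2-1/e}{1-1/e}=2+\frac1{e-1}\qquad(n\to\infty).
\]
Choose $n$ so that it exceeds $\rho$. To rule out an additive constant, run the adversary many times on the same switch. Each run starts with all queues regarded as unopened, and is followed by a pause long enough for the offline schedule to empty its queues.

Algorithm $A$ may still hold old packets when a run begins. However, unopened and closed queues contain no packet of the current run, and each opened queue supplies at most one. The proof of Lemma~\ref{lem:alg} therefore bounds the number of packets of each run that $A$ ever transmits. Thus $\OPT-\rho\cdot\ALG$ grows without bound.
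\end{proof}

\section{Discussion and open problems}

We have shown that $2+\frac1{e-1}$ is the optimal deterministic competitive ratio for CIOQ switches with packets of equal value. This is the worst case over all switch parameters. For $S=1$ the worst case is $2$~\cite{KR06,AR05}, and we do not know the answer for any fixed $S\ge2$. We also do not know it when all queues are required to have the same capacity.

Our adversary relies on input queues of capacity one and on seeing which of them the algorithm serves. Randomization or large input queues may therefore allow a better ratio, as they do in multi-queue switches~\cite{AR05,AL06}.

Finally, neither of our theorems covers buffered crossbar switches, where a packet can leave its input without entering an output queue. It would be interesting to know whether water levels on transmission slots improve the bounds of~\cite{AEW18} for that model, or for packets with different values.

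\end{document}
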